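\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\C{\mathbb C}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\Frac{\operatorname{Frac}}

\begin{document}

\title[Lower bounds for Taylor coefficients]{Lower bounds for the Taylor coefficients of differentially algebraic power series, and Rellich's theorem in every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34M05; Secondary 11B37, 12H05, 30B10, 30D35}
\keywords{Differentially algebraic power series, Mahler's conjecture, entire solutions, Wronskians, valuations}

\begin{abstract}
Let $f=\sum_{n\ge0}f_nx^n\in\C[[x]]$ be a solution of a non-linear polynomial differential equation $a(x)y^{(k)}=P(x,y,\ldots,y^{(k-1)})$, and of no algebraic differential equation of smaller order. We prove that, for some $\nu$, every block $n\le m\le \nu n$ with $n$ large contains an index $m$ such that $|f_m|\ge n^{-\nu n}$, and even $|f_m|\ge e^{-\nu n}$ if $f$ converges. For these equations, this is a blockwise form of the improvement of Popken's lower bound conjectured by Mahler. The coefficients need not be algebraic, and the indicial polynomial need not split over $\mathbb Q$. It follows that $f$ is never entire. In other words, a single entire solution of full order forces the equation to be linear, whatever its order. For $k=1$, this goes back to Malmquist and Rellich. The proof turns a block of small coefficients into a valuation of a differential field, and excludes this valuation by means of Wronskians and the symmetry of the Hessian of $P$.
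\end{abstract}

\maketitle

\section{Introduction}

A power series $f=\sum_{n\ge0}f_nx^n\in\C[[x]]$ is called {\em differentially algebraic}, or DA, if $Q(x,f,\ldots,f^{(k)})=0$ for some non-zero polynomial $Q$. Its coefficients then obey a non-linear recurrence, and one would like to know how large and how small they can be.

Maillet \cite{maillet} proved that $|f_n|\le\alpha\, n!^{\beta}$ for suitable $\alpha,\beta>0$. In the other direction, P\'olya \cite{polya} for rational coefficients, and Popken \cite{popken} for algebraic ones, proved that a non-zero coefficient of large index satisfies
\begin{equation}\label{eq:popken}
|f_n|\ge \exp\big(-\beta n\log(n)^2\big).
\end{equation}
Mahler \cite[p.~212]{mahler} suggested that one factor $\log(n)$ could be lowered to about $\log\log(n)$.

The recurrence for $f_n$ involves a division by $M(n)$, where $M$ is essentially the indicial polynomial of the linearized equation. When $M$ splits over $\mathbb Q$, Krattenthaler and Rivoal \cite{KR} proved that the denominator of $f_n$ divides $\delta^{n+1}(\nu n+\nu)!^{2\deg M}$ for some integers $\delta$ and $\nu$. This replaces the right-hand side of \eqref{eq:popken} by $n^{-\beta n}$, a bound obtained under a similar assumption by Sibuya and Sperber \cite{SiSp}. These results rest on estimates for denominators. The computations at the end of \cite{KR} indicate that, when $M$ does not split, the denominators can be as large as \eqref{eq:popken} permits. In this paper, we obtain lower bounds without looking at denominators.

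Some restriction on the equation is then necessary, for Valiron found an entire DA function whose (complex) coefficients decrease like $q^{n^2}$; see \S\ref{ssec:implicit}. We consider the equations
\begin{equation}\label{eq:main}
a(x)\,y^{(k)}=P\big(x,y,y',\ldots,y^{(k-1)}\big),
\end{equation}
where $k\ge1$, $a\in\C[X]\setminus\{0\}$ and $P\in\C[X,Y_0,\ldots,Y_{k-1}]$. The origin may be a singular point of any kind. We call \eqref{eq:main} {\em non-linear} if $P$ has total degree at least $2$ in $Y_0,\ldots,Y_{k-1}$.

Let $C\subset\C$ be the algebraic closure of the field generated by the coefficients of $a$ and $P$. A solution $f$ is {\em of full order} if $f,f',\ldots,f^{(k-1)}$ are algebraically independent over $C(x)$. This holds if $f$ satisfies no algebraic differential equation of order less than $k$, algebraic equations being counted as those of order $0$. It also holds if $a(0)\ne0$ and $f(0),\ldots,f^{(k-1)}(0)$ are algebraically independent over $C$. Indeed, a relation can be assumed not to be divisible by $x$, and can then be evaluated at $x=0$.

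\begin{theo}\label{theo:main}
Let $f\in\C[[x]]$ be a solution of full order of a non-linear equation \eqref{eq:main}, and put $H_n:=2^n\max(1,|f_0|,\ldots,|f_{n-1}|)$. Then there is a positive integer $\nu$ such that
$$
\max_{n\le m\le \nu n}|f_m|\ge H_n^{-\nu}\qquad\text{for all } n\ge\nu.
$$
\end{theo}

Our first consequence is a bound of the kind that Mahler asked for, with no factor $\log\log(n)$, for one coefficient in each block.

\begin{coro}\label{coro:mahler}
Let $f\in\C[[x]]\setminus\C[x]$ be a solution of full order of \eqref{eq:main}, linear or not. Then there is a positive integer $\nu$ such that, for all $n\ge \nu$,
$$
\max_{n\le m\le \nu n}|f_m|\ge n^{-\nu n}.
$$
If the equation is non-linear and $f$ converges, then $n^{-\nu n}$ can be replaced by $e^{-\nu n}$.
\end{coro}

The second consequence concerns a classical question about differential equations in the complex domain. When $a=1$, all solutions of a linear equation \eqref{eq:main} are entire. Can a non-linear equation have this property? We show that it cannot, and that one solution is enough to detect this.

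\begin{coro}\label{coro:rellich}
Assume that \eqref{eq:main} is non-linear.

{\em(1)} Every solution that is entire, or meromorphic in $\C$ with finitely many poles, satisfies an algebraic differential equation of order less than $k$.

{\em(2)} If $a(x_0)\ne0$, the initial values at $x_0$ of the entire solutions lie in a countable union of algebraic hypersurfaces of $\C^k$.
\end{coro}

For $k=1$, assertion (1) is contained in the theory of Malmquist \cite{malmquist}; see also \cite{eremenko}. Assertion (2) is then Rellich's theorem \cite{rellich} that a non-linear first-order equation has at most countably many entire solutions, which he proved even for an entire right-hand side.

In higher order, the standard tool is Wiman--Valiron theory. It excludes transcendental entire solutions when $P$ has a single term of highest degree \cite{wittich}, but it is in general inconclusive when the leading terms cancel. Such cancellation does occur. The function $\sin(e^x)$ solves a non-linear equation \eqref{eq:main} of order $3$, and belongs to a two-parameter family of entire solutions (\S\ref{ssec:sine}). Hence ``less than $k$'' cannot be improved in Corollary~\ref{coro:rellich}, and the assumption of full order cannot be removed from Theorem~\ref{theo:main}.

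For autonomous polynomial systems in $\C^2$, complete vector fields were classified by Brunella \cite{brunella}, and single entire trajectories were studied by Bustinduy and Giraldo \cite{BG}. Both works use the theory of foliations on surfaces. The entire solutions of the autonomous equations $Q(y,y^{(k)})=0$ are the subject of the recent papers \cite{ENZ,marques}. We know of no earlier result covering every $k$ and every $P$.

We stress that we do not settle Mahler's conjecture itself. We bound the largest coefficient of a block, not each non-zero coefficient, and only for equations of the form \eqref{eq:main}.

\medskip

Theorem~\ref{theo:main} is proved in Section~\ref{sec:proof}. A long block of small coefficients makes a truncation of $f$ an approximate solution in a large disc. From these truncations we build a valuation on the differential field generated by the partial derivatives $\partial P/\partial Y_i$. Proposition~\ref{prop:wronskian} shows that the linearized flow is bounded for this valuation, and Proposition~\ref{prop:hessian} shows that this is impossible for a non-linear equation. Section~\ref{sec:examples} contains examples and the consequences in orders two and three.

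\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

\subsection{Differential modules over a valued field}

Let $(E,\partial)$ be a differential field of characteristic $0$, and put $\cD:=E[\partial]$. A {\em differential module} is a left $\cD$-module of finite dimension over $E$. If $F\subset E$ is a differential subfield over which $E$ is finitely generated, the space of K\"ahler differentials $\Omega_{E/F}$ is a differential module, with
$$
\partial(g\,dh)=(\partial g)\,dh+g\,d(\partial h).
$$

All valuations below are real valued and trivial on $\mathbb Q$. A valuation $v$ of $E$ is {\em contractive} if $v(\partial h)\ge v(h)$ for all $h\in E$. Fix such a valuation, with valuation ring $\cO$. We call a differential module {\em bounded} if it has a basis whose $\cO$-span is stable under $\partial$. The following facts are standard; we include the short proofs.

\begin{lem}\label{lem:bounded}
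{\em(1)} The class of bounded modules is closed under submodules, quotients, extensions, duals and tensor products.

{\em(2)} Let $e$ be an element of a differential module $V$, and let $L\in\cD$ be the monic operator of least order annihilating $e$. If $L\in\cO[\partial]$, then $\cD e$ is bounded. Otherwise, given a basis of $V$, there exist $\sigma>0$ and $c$ such that, for every $l\ge0$, some coordinate of $\partial^le$ has valuation at most $c-\sigma l$. In that case $V$ is not bounded.
\end{lem}

\begin{proof}
(1) Finitely generated torsion-free $\cO$-modules are free. Hence the image of a stable lattice in a quotient, and its intersection with a submodule, are stable lattices. Duals and tensor products of stable lattices are stable because $\partial\cO\subset\cO$.

For an extension, we may assume $v$ non-trivial. Take a suitable basis of the submodule, and complete it by lifts of a suitable basis of the quotient. Then multiply the lifts by an element $t$ with $v(t)$ large. Since $\partial t/t\in\cO$, the resulting lattice is stable.

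(2) The first assertion is clear. Otherwise write $L=\partial^q+\sum_{i<q}\ell_i\partial^i$, so that $\sigma:=\max_i\,(-v(\ell_i))/(q-i)$ is positive. Define
$$
w\Big(\sum_i A_i\partial^i\Big):=\min_i\big(v(A_i)-i\sigma\big).
$$
Since $v$ is contractive and $\sigma>0$, the graded ring of $\cD$ for $w$ is a commutative polynomial ring in the class $Z$ of $\partial$, over the graded ring of $E$, which is a domain. The initial form of $L$ has at least two terms, so it divides no power of $Z$.

Write $\partial^l=AL+B$, with $B$ of order less than $q$. If $w(B)>-l\sigma$, the initial form of $AL$ would be $Z^l$. Hence $w(B)\le -l\sigma$, and some coefficient of $B$ has valuation at most $(q-l)\sigma$. These coefficients are the coordinates of $\partial^le$ on $e,\ldots,\partial^{q-1}e$. A change of basis alters the least valuation of the coordinates by a bounded amount.
\end{proof}

\subsection{The main argument}\label{ssec:main}

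The field $C$ is countable. We put
$$
F:=C(x),\qquad R:=F[Y_0,\ldots,Y_{k-1}],\qquad K:=\Frac R,\qquad \Phi:=P/a\in R,
$$
and we equip $K$ with the derivation defined by $\partial x=1$, $\partial Y_i=Y_{i+1}$ for $i<k-1$, and $\partial Y_{k-1}=\Phi$. For $h\in R$ and a power series $p$, let $h[p]:=h(x,p,\ldots,p^{(k-1)})$. Since $f$ is of full order, $h\mapsto h[f]$ extends to an embedding of differential fields $K\to\C((x))$.

Put $\Phi_i:=\partial\Phi/\partial Y_i$. Let $B\subset R$ be the differential $F$-algebra generated by $\Phi_0,\ldots,\Phi_{k-1}$. Let $E$ be the algebraic closure of $\Frac B$ in $K$, and let $\kappa$ be the field of constants of $E$. As the equation is non-linear, $E\ne F$.

We choose a finite set $G$ of elements integral over $B$ such that $E=F(G)$. Since $R$ is integrally closed, $G$ is contained in the countable differential ring $R_E:=R\cap E$, whose field of fractions is therefore $E$.

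Let $\cA_D$ be the $\kappa$-span of the monomials of degree at most $D$ in $x$ and the elements of $G$, and put $N_D:=\dim_\kappa\cA_D$. Choose a basis $b_1,\ldots,b_{N_D}$ of $\cA_D$ made of such monomials, and form the Wronskian
$$
W_D:=\det\big(\partial^{\,l-1}b_j\big)_{1\le j,l\le N_D}\in R_E\setminus\{0\}.
$$
The proof rests on two algebraic results, established in \S\ref{ssec:wronskian} and \S\ref{ssec:hessian}.

\begin{prop}\label{prop:wronskian}
Let $v$ be a contractive valuation of $E$, trivial on $\kappa(x)$. If $\Omega_{E/F}$ is not bounded, then there exists $c>0$ such that $v(W_D)\ge c\,N_DD\log(D)$ for all large $D$.
\end{prop}

\begin{prop}\label{prop:hessian}
Let $v$ be a contractive valuation of $E$, trivial on $F$. If $\Omega_{E/F}$ is bounded, then $v(\Phi_i)\ge0$ for $i=0,\ldots,k-1$.
\end{prop}

We use the functions $m(r,\cdot)$ and $T(r,\cdot)$ of Nevanlinna theory and the first main theorem; see \cite{hayman}. We also need the lemma on the logarithmic derivative, in the following form \cite[Lemma~2.3]{hayman}. If $\varphi=\gamma x^e+\cdots$ is meromorphic in $\C$, with $\gamma\ne0$, and $1\le r<r'$, then
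\begin{equation}\label{eq:LDL}
m(r,\varphi'/\varphi)\le c\Big(1+\log^+T(r',\varphi)+\log(r')+\log^+\frac1{r'-r}\Big),
\end{equation}
where $c$ depends only on $\gamma$ and $e$. (Apply the cited lemma to $x^{-e}\varphi$.)

\begin{proof}[Proof of Theorem \ref{theo:main}]
In the situation of Proposition~\ref{prop:hessian}, $v$ is non-negative on $B$, by contractivity, and hence on $G$, by integrality. Assuming the theorem false, we shall reach a contradiction by constructing a valuation $v$ of $E$ such that
\begin{equation}\label{eq:goal}
v\text{ is contractive and trivial on }F,\qquad \Omega_{E/F}\text{ is bounded},\qquad \min_{g\in G}v(g)<0.
\end{equation}
Fix $b\in C[x]\setminus\{0\}$ such that $bg\in C[x,Y_0,\ldots,Y_{k-1}]$ for all $g\in G$.

\medskip
{\em Step 1: a degenerate case.} Suppose that all the series $b\,g[f]$, $g\in G$, are polynomials. Each $bg$ is then annihilated by a power of $\partial$, so that $bg\in\kappa[x]$ and $E=\kappa(x)$. Since $E\neq F$, some coefficient $\gamma$ of some $bg$ is transcendental over $C$.

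Choose a valuation of $\kappa$, trivial on $C$, with $v(\gamma)<0$, and extend it by $v(\sum\gamma_jx^j):=\min_jv(\gamma_j)$. The module $\Omega_{E/F}$ is spanned by differentials of constants, which are annihilated by $\partial$. Thus \eqref{eq:goal} holds. From now on, we assume that some $b\,g[f]$ is not a polynomial.

\medskip
{\em Step 2: approximate solutions.} For every $\nu$, there exists $n=n_\nu\ge\nu$ such that $|f_m|<H_n^{-\nu}$ for $n\le m\le\nu n$. Write $H:=H_{n_\nu}$ and $p_\nu:=\sum_{m<n_\nu}f_mx^m$. In what follows, $\nu$ tends to infinity. The letter $c$ denotes constants that are independent of $\nu$, but may depend on the fixed elements under consideration.

Let $\cE$ be a differential polynomial with coefficients in $\C(x)$ such that $\cE(f)=0$. We claim that, for large $\nu$,
\begin{equation}\label{eq:tiny}
|\cE(p_\nu)|\le H^{-\nu/2}\qquad\text{on }\ \nu\le|x|\le\nu+1.
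\end{equation}
We may assume that $\cE$ has polynomial coefficients. Let $l$ be its order, and let $c_0$ be an integer such that $\deg\cE(p_\nu)\le c_0n$. Let $\widetilde p$ be the sum of the terms of $f$ of degree at most $c_0n+l$; note that $c_0n+l\le\nu n$ for large $\nu$. Then $\cE(\widetilde p)$ has no term of degree at most $c_0n$.

Denote by $\|\cdot\|$ the sum of the moduli of the coefficients of a polynomial. Since $2^n\le H$, we have, for $i\le l$,
$$
\|p_\nu^{(i)}\|\le H^c,\qquad \|\widetilde p^{\,(i)}-p_\nu^{(i)}\|\le H^{c-\nu}.
$$
Hence $\|\cE(p_\nu)\|\le\|\cE(p_\nu)-\cE(\widetilde p)\|\le H^{c-\nu}$. As $(\nu+1)^{c_0n}\le H^{c\log(\nu)}$, the claim follows.

On the same annulus, we obtain for each fixed $h\in R$ and large $\nu$ that
\begin{equation}\label{eq:derivative}
|h[p_\nu]|\le H^{c\log(\nu)},\qquad \big|(\partial h)[p_\nu]-h[p_\nu]'\big|\le H^{-\nu/2}.
\end{equation}
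The second inequality is a case of \eqref{eq:tiny}. The rational function $h[p_\nu]$ has its finite poles in a fixed finite set, with bounded multiplicities. Moreover, $h[p_\nu]$ tends to $h[f]$ in the $x$-adic topology. So, if $h\ne0$, the leading term of $h[p_\nu]$ at the origin is eventually independent of $\nu$. The constants in the first main theorem and in \eqref{eq:LDL} are therefore uniform in $\nu$.

\medskip
{\em Step 3: choice of a circle.} Put
$$
T_\nu(r):=\sum_{g\in G}T(r,g[p_\nu]),\qquad \lambda_\nu(x):=\max_{g\in G}\,\log^+\big|g[p_\nu](x)\big|.
$$
Take $g\in G$ such that $b\,g[f]$ is not a polynomial. If its $l$-th coefficient is non-zero, Cauchy's inequality shows that the maximum modulus of the polynomial $b\,g[p_\nu]$ on $|x|=\nu/2$ is at least $c\,\nu^l$, with $c>0$. The logarithm of this maximum is at most $3\,T(\nu,b\,g[p_\nu])$. Since $l$ can be taken arbitrarily large, $T_\nu(\nu)/\log(\nu)$ tends to infinity.

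For large $\nu$, there exists $r_\nu\in[\nu,\nu+1]$ such that
$$
T_\nu(r_\nu+1/\tau_\nu)\le2\tau_\nu,\qquad\text{where }\tau_\nu:=T_\nu(r_\nu).
$$
Otherwise, iterating $r\mapsto r+1/T_\nu(r)$ from $r=\nu$ would double $T_\nu$ indefinitely inside $[\nu,\nu+1]$. We denote by $\langle\cdot\rangle$ the mean value on $|x|=r_\nu$. Poles contribute only $O(\log(\nu))=o(\tau_\nu)$ to the characteristic functions, so that, for large $\nu$,
\begin{equation}\label{eq:meanlambda}
\frac{\tau_\nu}{2|G|}\le\langle\lambda_\nu\rangle\le\tau_\nu.
\end{equation}

A non-zero $h\in R_E$ is a rational function of $x$ and $G$. Thus $T(r,h[p_\nu])\le c\,(T_\nu(r)+\log(r))$ for $r\ge2$ and large $\nu$. By the first main theorem and \eqref{eq:LDL}, there is $c_h>0$ such that, for large $\nu$,
\begin{equation}\label{eq:means}
\Big\langle\big|\log|h[p_\nu]|\big|\Big\rangle\le c_h\tau_\nu,\qquad
\Big\langle\log^+\Big|\frac{h[p_\nu]'}{h[p_\nu]}\Big|\Big\rangle=o(\tau_\nu).
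\end{equation}

By \eqref{eq:derivative} and \eqref{eq:means}, $\log^+|(\partial^lh)[p_\nu]|$ exceeds $\log^+|h[p_\nu]|$ by at most a non-negative function of mean $o(\tau_\nu)$, for any fixed $l$. We apply this to the monomials $b_j$, for which $\log^+|b_j[p_\nu]|\le D(\lambda_\nu+\log(r_\nu))$. Expanding the determinant gives $T(r_\nu,W_D[p_\nu])\le N_DD\,\tau_\nu+o(\tau_\nu)$. Consequently, for each fixed $D\ge1$ and large $\nu$,
\begin{equation}\label{eq:meanW}
\Big\langle\log^+\frac1{|W_D[p_\nu]|}\Big\rangle\le2N_DD\,\tau_\nu.
\end{equation}

\medskip
{\em Step 4: choice of a point.} Enumerate the non-zero elements of $R_E$ as $h_1,h_2,\ldots$, and put $D_i:=2^{i^3}$. For a positive integer $I$, consider on $|x|=r_\nu$ the function
$$
\Psi_\nu:=I\log(r_\nu)+\sum_{i=1}^{I}\left(\frac{\big|\log|h_i[p_\nu]|\big|}{2^i\,c_{h_i}}
+I\log^+\Big|\frac{h_i[p_\nu]'}{h_i[p_\nu]}\Big|
+\frac{\log^+\big|1/W_{D_i}[p_\nu]\big|}{i^2N_{D_i}D_i}\right).
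$$
We let $I=I_\nu$ tend to infinity sufficiently slowly. Since $\sum2^{-i}+2\sum i^{-2}<5$, the estimates \eqref{eq:means} and \eqref{eq:meanW} give $\langle\Psi_\nu\rangle<5\tau_\nu$ for large $\nu$. By \eqref{eq:meanlambda}, the circle contains a point $x_\nu$ at which
\begin{equation}\label{eq:point}
\Psi_\nu(x_\nu)\le10\,|G|\,\lambda_\nu(x_\nu).
\end{equation}
In particular, $\lambda_\nu(x_\nu)/\log(\nu)$ tends to infinity.

By \eqref{eq:point} and a diagonal extraction, we may assume that the finite limit
$$
v(h):=-\lim_\nu\frac{\log|h[p_\nu](x_\nu)|}{\lambda_\nu(x_\nu)}
$$
exists for every non-zero $h\in R_E$. The map $h\mapsto h[p_\nu]$ is a ring homomorphism. Hence $v$ is a valuation of $R_E$, and it extends to $E$. By construction, $\min_{g\in G}v(g)=-1$.

By \eqref{eq:derivative}, $\lambda_\nu(x_\nu)\le c\log(\nu)\log(H)$. An error of size $H^{-\nu/2}$ is thus smaller than every fixed power of $e^{-\lambda_\nu(x_\nu)}$, and does not affect $v$. This has two consequences.

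First, \eqref{eq:point} gives $\log^+|h[p_\nu]'/h[p_\nu]|=o(\lambda_\nu)$ at $x_\nu$. Together with \eqref{eq:derivative}, this shows that $v(\partial h)\ge v(h)$ on $R_E$, and hence on $E$.

Second, let $h\in\kappa(x)$ be non-zero, so that $h[f]\in\C(x)$. Write $h=A_1/A_2$ with $A_1,A_2\in R_E$, and apply \eqref{eq:tiny} to $\cE=A_1-h[f]A_2$. As $\log|h[f](x_\nu)|=O(\log(\nu))$, we find $v(A_1)=v(A_2)$. So $v$ is trivial on $\kappa(x)$, and in particular on $F$.

Finally, \eqref{eq:point} gives $v(W_{D_i})\le10\,|G|\,i^2N_{D_i}D_i$ for all $i$, whereas $\log(D_i)=i^3\log(2)$. By Proposition~\ref{prop:wronskian}, $\Omega_{E/F}$ is bounded. Thus \eqref{eq:goal} holds, which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{coro:mahler} and \ref{coro:rellich}]
Maillet's theorem gives $H_n\le n^{cn}$ for $n\ge2$, and $H_n\le e^{cn}$ if $f$ converges. After enlarging $\nu$, this proves Corollary~\ref{coro:mahler} for non-linear equations. Linear equations are treated in \S\ref{ssec:linear}.

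If $f$ is entire, then $H_n=O(2^n)$, while $\max_{m\ge n}|f_m|=O(\varepsilon^n)$ for every $\varepsilon>0$. Theorem~\ref{theo:main} therefore shows that an entire solution of a non-linear equation \eqref{eq:main} is not of full order. If $f$ has finitely many poles, we multiply it by a polynomial to make it entire. The product satisfies a non-linear equation of the same form and order. This proves (1).

For (2), we translate $x_0$ to the origin. The initial values of an entire solution are then algebraically dependent over the countable field $C$, by the remark preceding Theorem~\ref{theo:main}.
\end{proof}

\subsection{A lower bound for Wronskians}\label{ssec:wronskian}

We now prove Proposition~\ref{prop:wronskian}. If $\Omega_{E/F}$ is not bounded, then, at every large scale $\beta$, there is a hypersurface of degree $O(\beta)$ passing within $e^{-\beta}$ of the point defined by $v$. Each dyadic scale adds a fixed amount to the normalized mean valuation of the polynomials of degree $D$, and about $\log(D)$ scales contribute.

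The use of Wronskians goes back to Cartan \cite{cartan}, and that of a basis adapted to two filtrations to Corvaja and Zannier \cite{CZ}. The mean valuation is the ``expected vanishing order'' whose monotonicity is studied by Blum and Jonsson \cite{BJ}.

\begin{proof}[Proof of Proposition \ref{prop:wronskian}]
The kernel of $\Omega_{E/F}\to\Omega_{E/\kappa(x)}$ is spanned by differentials of constants, so it is bounded. By Lemma~\ref{lem:bounded}(1), $\Omega_{E/\kappa(x)}$ is not bounded.

Let $\xi_1,\ldots,\xi_s\in G$ be a transcendence basis of $E$ over $\kappa(x)$, and let $\delta_1,\ldots,\delta_s$ be the corresponding partial derivatives. For some $\xi\in\{\xi_1,\ldots,\xi_s\}$, the module $\cD\,d\xi$ is not bounded. Put $\eta_l:=\partial^l\xi$, so that $\partial^ld\xi=\sum_j(\delta_j\eta_l)\,d\xi_j$. Contractivity and Lemma~\ref{lem:bounded}(2) give $\sigma>0$ and $c_1$ such that
\begin{equation}\label{eq:fast}
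v(\eta_l)\ge v(\xi),\qquad \min_jv(\delta_j\eta_l)\le c_1-\sigma l\qquad(l\ge0).
\end{equation}

Put $\cA:=\kappa[x,G]=\bigcup_D\cA_D$. Choose a non-zero $u\in\cA$ such that $u\partial$ and all the $u\delta_j$ preserve $\cA$. If $\Delta$ is a product of $l$ of the derivations $\partial,\delta_1,\ldots,\delta_s$, an induction on $l$ gives
\begin{equation}\label{eq:degree}
u^{2l}\Delta(\cA_D)\subset\cA_{D+c_2l},
\end{equation}
with a fixed integer $c_2$. Since $v$ is trivial on $\kappa$, it is at least $-c_3D$ on $\cA_D$. It follows that there exists $\beta_0\ge1$ such that, for each $h\in\cA[1/u]$, the quantity $v(\delta^Jh)+\beta_0|J|$ tends to infinity with the length $|J|$ of the multi-index $J$.

For $\beta\ge\beta_0$, we may therefore define
$$
v_\beta(h):=\min_J\big(v(\delta^Jh)+\beta|J|\big).
$$
This is a Gau{\ss} valuation of the Taylor series $\sum_J(\delta^Jh)\,t^J/J!$. Hence $v_\beta$ is a valuation of $\cA[1/u]$, trivial on $\kappa$. We have $v_\beta\le v_{\beta'}\le v$ for $\beta\le\beta'$.

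Given $\beta\ge\beta_0$, let $l$ be the least non-negative integer such that $c_1-\sigma l+2\beta<v(\xi)$. By \eqref{eq:fast}, the minimum defining $v_{2\beta}(\eta_l)$ is attained at some $J\ne0$. Thus
$$
v_{2\beta}(\eta_l)=v(\delta^J\eta_l)+2\beta|J|\ge v_\beta(\eta_l)+\beta.
$$
By \eqref{eq:degree}, the non-zero element $g:=u^{2l}\eta_l$ lies in $\cA_e$ for an integer $e$ with $1\le e\le c_4\beta$, where $c_4$ is independent of $\beta$. It satisfies
\begin{equation}\label{eq:gain}
v_{2\beta}(g)\ge v_\beta(g)+\beta.
\end{equation}

For a valuation $w$ trivial on $\kappa$, let $\Sigma_D(w)$ be the maximum of $\sum_{h\in\mathcal B}w(h)$ over all $\kappa$-bases $\mathcal B$ of $\cA_D$. It is attained by every basis adapted to the filtration by the subspaces $\{w\ge t\}$. Two filtrations of a finite-dimensional vector space always have a common adapted basis. We choose $\mathcal B$ adapted both to $v_\beta$ and to
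$$
\cA_D\supset g\,\cA_{D-e}\supset g^2\cA_{D-2e}\supset\cdots.
$$

If $h\in g^j\cA_{D-je}$, then $v_{2\beta}(h)\ge v_\beta(h)+j\beta$, by \eqref{eq:gain}. Summing over $\mathcal B$, we get
$$
\Sigma_D(v_{2\beta})-\Sigma_D(v_\beta)\ge\beta\sum_{1\le j\le D/e}N_{D-je}\ge\beta\Big\lfloor\frac D{2e}\Big\rfloor N_{\lceil D/2\rceil}.
$$
The Hilbert function $N_D$ is eventually a polynomial in $D$. Hence the right-hand side is at least $c_5N_DD$ whenever $\beta_0\le\beta\le D/(2c_4)$, with $c_5>0$ independent of $\beta$ and $D$.

We add these inequalities for $\beta=\beta_0,2\beta_0,4\beta_0,\ldots$ in this range. A basis of monomials shows that $\Sigma_D(v_{\beta_0})\ge-c_6N_DD$. Since $v\ge v_\beta$, we obtain $\Sigma_D(v)\ge c\,N_DD\log(D)$ for large $D$, with $c>0$.

A change of $\kappa$-basis multiplies $W_D$ by a non-zero constant, which does not change $v(W_D)$. By contractivity, the valuation of the Wronskian of a basis is at least the sum of the valuations of its elements. Hence $v(W_D)\ge\Sigma_D(v)$.
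\end{proof}

\subsection{The symmetry of the Hessian}\label{ssec:hessian}

It remains to prove Proposition~\ref{prop:hessian}. This is where the shape of \eqref{eq:main} is essential. We need a lemma from differential Galois theory.

\begin{lem}\label{lem:levi}
Let $S=E[u_1,\ldots,u_m]$ be a polynomial ring to which $\partial$ extends in such a way that $W:=E+Eu_1+\cdots+Eu_m$ is stable. Let $V_1$ and $V_2$ be differential modules over $E$. If $S\otimes_EV_1$ and $S\otimes_EV_2$ are isomorphic as $S$-modules with derivation, then $V_1$ and $V_2$ have the same composition factors.
\end{lem}

\begin{proof}
Suppose first that the field of constants $\kappa$ is algebraically closed. Let $\Gamma$ be the differential Galois group of $W\oplus V_1\oplus V_2$. The solution functor $\omega$ is an equivalence from the tensor category generated by this module to the category of finite-dimensional representations of $\Gamma$ \cite[Theorem~2.33]{PS}.

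The ring $S$ is the union of the modules $\operatorname{Sym}^jW$. Hence $\omega(S)$ is the coordinate ring of the affine space $\{\phi\in\omega(W)^*:\phi(1)=1\}$. The hypothesis gives an $\omega(S)$-linear, $\Gamma$-equivariant isomorphism
$$
\omega(S)\otimes\omega(V_1)\simeq\omega(S)\otimes\omega(V_2).
$$

By Mostow's theorem \cite{mostow}, $\Gamma$ is the semidirect product of its unipotent radical and of a reductive subgroup $\Gamma_0$. By complete reducibility, $\Gamma_0$ fixes a point of our affine space. Specializing at this point shows that $\omega(V_1)\simeq\omega(V_2)$ as representations of $\Gamma_0$. The unipotent radical acts trivially on the simple representations of $\Gamma$, and the assertion follows.

In general, we apply this over the field $E\otimes_\kappa\overline\kappa$. The composition series, and the isomorphisms between their factors, are defined over $E\otimes_\kappa\kappa'$ for some finite extension $\kappa'$ of $\kappa$. As a differential module over $E$, $V_i\otimes_\kappa\kappa'$ is a direct sum of $[\kappa':\kappa]$ copies of $V_i$. The Jordan--H\"older theorem completes the proof.
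\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hessian}]
We write $\Omega:=\Omega_{E/F}$ and $\partial_i:=\partial/\partial Y_i$, and we regard $K\otimes_E\Omega$ as the subspace $K\Omega$ of $\Omega_{K/F}$. Put
$$
V:=\bigoplus_{i=0}^{k-1}E\,dY_i,\qquad L:=\partial^k-\sum_{i=0}^{k-1}\Phi_i\partial^i\in\cD.
$$
Since $dY_i=\partial^idY_0$ and $L\,dY_0=0$, the space $V$ is a differential module isomorphic to $\cD/\cD L$. By Lemma~\ref{lem:bounded}(2), it suffices to prove that $V$ is bounded.

\medskip
{\em Step 1: the fibres of $K$ over $E$ are affine spaces.} This is a version of the classical fact that the general fibres of a gradient map are linear, which goes back to Gordan and Noether \cite{GN}.

Put $y_l:=\partial^lY_0\in R$. From $dy_{l+1}=\partial\,dy_l$, we get
$$
\partial_iy_{l+1}=\partial(\partial_iy_l)+\partial_{i-1}y_l+\Phi_i\,\partial_{k-1}y_l,\qquad \partial_{-1}:=0.
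$$
As $\partial_iy_k=\Phi_i$, the field generated over $F$ by all the $\partial_iy_l$ is $\Frac B$.

Let $\cU$ be the space of derivations of $K$ over $E$, which we identify with a subspace of $K^k$. A vector $\xi=(\xi_j)$ belongs to $\cU$ if and only if
\begin{equation}\label{eq:kernel}
\sum_j\xi_j\,\partial_i\partial_jy_l=0\qquad\text{for all } i,l.
\end{equation}

Let $\xi,\zeta\in\cU$. Apply $\partial_i$ to the relations $\sum_{t}\zeta_t\,\partial_j\partial_ty_l=0$, multiply by $\xi_j$, and sum over $j$. In view of \eqref{eq:kernel}, this yields
$$
\sum_{j,t}\xi_j\zeta_t\,\partial_i\partial_j\partial_ty_l=0.
$$
Applying the derivation $\zeta$ to \eqref{eq:kernel} now shows that the vector $(\zeta(\xi_j))_j$ belongs to $\cU$.

Take for $\xi$ a member of the reduced echelon basis of $\cU$. Then $(\zeta(\xi_j))_j$ has zero pivot entries, so it vanishes. The entries of $\xi$ are thus annihilated by all of $\cU$. They lie in $E$, because $E$ is algebraically closed in $K$.

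So $\cU$ has a basis in $E^k$. Its annihilator $K\Omega$ is therefore equal to $KV_0$, where $V_0:=V\cap K\Omega$ is a differential submodule of $V$. For $\ell=\sum\ell_i\,dY_i\in V_0$, the element $\ell(Y):=\sum\ell_iY_i$ is annihilated by $\cU$, so it lies in $E$.

These relations express all the $Y_i$ as affine combinations, over $E$, of $m:=\dim\cU$ of them, say $u_1,\ldots,u_m$. As $m$ is the transcendence degree of $K$ over $E$, the ring
$$
S:=E[Y_0,\ldots,Y_{k-1}]=E[u_1,\ldots,u_m]
$$
is a polynomial ring. The element $\Phi-\sum\Phi_iY_i$ is also annihilated by $\cU$, so it lies in $E$. Hence $E+\sum Eu_j$ is stable under $\partial$.

\medskip
{\em Step 2: $V_0$ is bounded.} For $\ell\in V_0$, we have
$$
\ell=d\big(\ell(Y)\big)-\sum_iY_i\,d\ell_i\in S\Omega.
$$
Conversely, $\Omega$ is spanned over $E$ by the differentials of the elements $\partial_iy_l$. These elements are {\em polynomials} in $Y_0,\ldots,Y_{k-1}$, so their differentials lie in $SV\cap KV_0=SV_0$.

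Thus $S\Omega=SV_0$, that is, $S\otimes_E\Omega\simeq S\otimes_EV_0$ compatibly with $\partial$. By Lemma~\ref{lem:levi}, $V_0$ and $\Omega$ have the same composition factors. By Lemma~\ref{lem:bounded}(1), $V_0$ is bounded.

\medskip
{\em Step 3: $V$ is bounded.} Let $V'$ be the largest bounded submodule of $V$. It contains $V_0$, and $V'':=V/V'$ has no non-zero bounded submodule. Let $e$ be the class of $dY_0$ in $V''$, and let $L_1$ be its monic annihilator of least order. Then $L=L_2L_1$ with $L_2\in\cD$ monic, and $V'\simeq\cD/\cD L_2$.

For $A=\sum A_i\partial^i\in\cD$, define
$$
\Theta(A):=\sum_idA_i\otimes\partial^ie\in\Omega\otimes_EV''.
$$
Directly from the definition,
$$
\Theta(\partial\circ A)=\partial\,\Theta(A),\qquad \Theta(hA)=h\,\Theta(A)+dh\otimes Ae\qquad(h\in E).
$$
Since $L_1e=0$, it follows that $\Theta(L)=L_2\,\Theta(L_1)$.

Now consider the Hessian
$$
\sum_id\Phi_i\otimes dY_i=\sum_{i,j}(\partial_j\partial_i\Phi)\,dY_j\otimes dY_i.
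$$
It lies in $KV_0\otimes_K\Omega_{K/F}$, and it is symmetric. It therefore lies in $KV_0\otimes_KKV_0$. As an element of $\Omega\otimes_EV$, it thus belongs to $\Omega\otimes_EV_0$. Its image in $\Omega\otimes_EV''$ is $-\Theta(L)$. Hence $\Theta(L)=0$.

The element $\vartheta:=\Theta(L_1)$ is consequently annihilated by $L_2$. The module $\cD\vartheta$ is then a quotient of $V'$, so it is bounded. Contraction is a morphism $\Omega^*\otimes_E\cD\vartheta\to V''$ whose source is bounded. Its image must be zero, so $\vartheta=0$.

This means that the coefficients of $L_1$ have zero differential, that is, they are algebraic over $F$. As $v$ is trivial on $F$, they lie in $\cO$. Hence $V''$ is bounded, so $V''=0$ and $V=V'$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The linear case}\label{ssec:linear}

Let $f\notin\C[x]$ solve a linear equation \eqref{eq:main}. For large $n$, its coefficients satisfy a recurrence $\sum_{j=0}^dq_j(n)f_{n+j}=0$, where $d\ge1$, the $q_j$ are polynomials, and $q_0\ne0$. Put $\mu_n:=\max(|f_n|,\ldots,|f_{n+d-1}|)$. Running the recurrence backwards gives $\mu_n\le n^c\mu_{n+1}$ for large $n$. Starting from a large index at which $f_n\ne0$, we deduce that $\mu_n\ge n^{-c'n}$ for all large $n$.

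This completes the proof of Corollary~\ref{coro:mahler}. The exponential series shows that the order of magnitude $n^{-\nu n}$ cannot be improved there.

\subsection{Equations of order two and three}

Three classical facts are relevant here. Transcendental entire solutions of linear equations with polynomial coefficients have finite positive order of growth \cite{wittich}. Meromorphic solutions of first-order algebraic differential equations have finite order \cite{goldberg}. Transcendental entire solutions of second-order algebraic differential equations have positive order \cite{zimoglyad}. Combining them with Corollary~\ref{coro:rellich}(1), we obtain a statement without any assumption of full order.

\begin{coro}
If $k=2$, every entire solution of \eqref{eq:main} has finite order. If $k=3$, every transcendental entire solution of \eqref{eq:main} has positive order.
\end{coro}

\subsection{A non-linear equation with many entire solutions}\label{ssec:sine}

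Let $y=\sin(u+\beta)$, where $u=\alpha e^x$ and $\alpha,\beta\in\C$. Then $y''=y'-u^2y$ and $u^2=y'^2+yy'-yy''$. Differentiating the first relation gives
\begin{equation}\label{eq:sine}
y'''=y''-(2y+y')(y'^2+yy'-yy'').
\end{equation}
This equation has a two-parameter family of entire solutions, of infinite order when $\alpha\ne0$. As Corollary~\ref{coro:rellich} predicts, they satisfy an equation of order two, namely
$$
(1-y^2)(y''-y')+yy'^2=0.
$$
On the other hand, any solution of \eqref{eq:sine} with algebraically independent initial values at the origin has a finite radius of convergence. Its coefficients obey the exponential lower bound of Corollary~\ref{coro:mahler}.

\subsection{Equations not of the form \eqref{eq:main}}\label{ssec:implicit}

The function $\exp(e^x)$ is entire. It satisfies $yy''=y'^2+yy'$ and no equation of smaller order. So Theorem~\ref{theo:main} fails if the coefficient of $y^{(k)}$ is allowed to depend on $y$.

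Corollary~\ref{coro:mahler} fails as well. For $0<q<1$, define Valiron's entire function $f$ by
$$
f(w+w^{-1})=\sum_{j\in\mathbb Z}q^{j^2}w^j.
$$
It satisfies an algebraic differential equation of order three (see \cite{eremenko}), and $\log|f_n|\le-cn^2$ for some $c>0$ and all large $n$. By Popken's theorem, its coefficients are not all algebraic. An extension of Corollary~\ref{coro:mahler} to arbitrary equations would therefore have to use arithmetic again.

\subsection{A family in which $M$ need not split over $\mathbb Q$}

Let $\gamma\in\C\setminus\{-1,-4,-9,\ldots\}$, and define
$$
f_0=0,\qquad f_1=\frac1{1+\gamma},\qquad f_n=\frac1{n^2+\gamma}\sum_{j=1}^{n-1}f_jf_{n-j}\quad(n\ge2).
$$
Comparison with the Catalan numbers shows that $f=\sum f_nx^n$ converges. With $\theta=x\,d/dx$, it satisfies
\begin{equation}\label{eq:nonsplit}
\theta^2y=y^2-\gamma y+x.
\end{equation}

Let us check that $f$ is of full order. The substitution $x=e^t$, $y=6w+\gamma/2$ turns \eqref{eq:nonsplit} into $w''=6w^2+s(t)$, where $s(t)=(e^t-\gamma^2/4)/6$. By Painlev\'e's classical computation, a Puiseux solution with a pole at $t_0$ exists only if $s''(t_0)=0$. Hence no solution of \eqref{eq:nonsplit} has an algebraic pole at a point of $\C\setminus\{0\}$. Comparing the first fractional exponents on both sides also excludes finite algebraic branch points there. If $f$ were algebraic, it would thus be a polynomial, which is impossible by comparing degrees.

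Suppose next that $f$ satisfies an irreducible first-order equation. This equation defines a surface invariant under the vector field of \eqref{eq:nonsplit}. On a smooth projective model, take a curve that dominates the $x$-line and along which $y$ has a pole. Near a general point of this curve, let $z=0$ be its local equation. Then $\theta=x\,\partial_x+z^e\varepsilon\,\partial_z$, with $\varepsilon$ a unit, or $\theta=x\,\partial_x$.

If $e\ge1$, or if $\theta=x\,\partial_x$, then $\theta$ does not raise the order of the pole, which contradicts \eqref{eq:nonsplit}. If $e\le0$, integrating $dx/dz=x\,z^{-e}/\varepsilon$ produces a solution with an algebraic pole at a non-zero point, which we have excluded.

Corollary~\ref{coro:mahler} therefore gives $\max_{n\le m\le\nu n}|f_m|\ge e^{-\nu n}$ for all $n\ge\nu$, with $\nu$ depending on $\gamma$. This holds whether $X^2+\gamma$ splits over $\mathbb Q$ or not, and whether $\gamma$ is algebraic or not.

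\begin{thebibliography}{99}

\bibitem{BJ} H. Blum and M. Jonsson, Thresholds, valuations, and K-stability, {\em Adv. Math.} {\bf 365} (2020), 107062.

\bibitem{brunella} M. Brunella, Complete polynomial vector fields on the complex plane, {\em Topology} {\bf 43} (2004), 433--445.

\bibitem{BG} A. Bustinduy and L. Giraldo, Completeness is determined by any non-algebraic trajectory, {\em Adv. Math.} {\bf 231} (2012), 664--679.

\bibitem{cartan} H. Cartan, Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees, {\em Mathematica (Cluj)} {\bf 7} (1933), 5--31.

\bibitem{CZ} P. Corvaja and U. Zannier, On integral points on surfaces, {\em Ann. of Math.} {\bf 160} (2004), 705--726.

\bibitem{eremenko} A. Eremenko, Meromorphic solutions of algebraic differential equations, {\em Russian Math. Surveys} {\bf 37}:4 (1982), 61--95.

\bibitem{ENZ} A. Eremenko, T. W. Ng and T. Zhang, Entire solutions of higher order Briot--Bouquet equations, arXiv:2610.20438.

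\bibitem{goldberg} A. A. Gol'dberg, On single-valued solutions of first-order differential equations (Russian), {\em Ukrain. Mat. Zh.} {\bf 8} (1956), 254--261.

\bibitem{GN} P. Gordan and M. Noether, Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet, {\em Math. Ann.} {\bf 10} (1876), 547--568.

\bibitem{hayman} W. K. Hayman, {\em Meromorphic Functions}, Clarendon Press, Oxford, 1964.

\bibitem{KR} C. Krattenthaler and T. Rivoal, Arithmetic properties of the Taylor coefficients of differentially algebraic power series, arXiv:2502.09259.

\bibitem{mahler} K. Mahler, {\em Lectures on Transcendental Numbers}, Lecture Notes in Math. {\bf 546}, Springer, 1976.

\bibitem{maillet} E. Maillet, Sur les s\'eries divergentes et les \'equations diff\'erentielles, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 20} (1903), 487--518.

\bibitem{malmquist} J. Malmquist, Sur les fonctions \`a un nombre fini de branches d\'efinies par les \'equations diff\'erentielles du premier ordre, {\em Acta Math.} {\bf 36} (1913), 297--343.

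\bibitem{marques} D. Marques, Eremenko's conjecture on higher-order Briot--Bouquet equations, arXiv:2610.19243.

\bibitem{mostow} G. D. Mostow, Fully reducible subgroups of algebraic groups, {\em Amer. J. Math.} {\bf 78} (1956), 200--221.

\bibitem{polya} G. P\'olya, \"Uber das Anwachsen von ganzen Funktionen, die einer Differentialgleichung gen\"ugen, {\em Vierteljahrsschr. Naturforsch. Ges. Z\"urich} {\bf 61} (1916), 531--545.

\bibitem{popken} J. Popken, {\em \"Uber arithmetische Eigenschaften analytischer Funktionen}, thesis, Groningen, 1935.

\bibitem{PS} M. van der Put and M. F. Singer, {\em Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{rellich} F. Rellich, \"Uber die ganzen L\"osungen einer gew\"ohnlichen Differentialgleichung erster Ordnung, {\em Math. Ann.} {\bf 117} (1940), 587--589.

\bibitem{SiSp} Y. Sibuya and S. Sperber, Some new results on power-series solutions of algebraic differential equations, in: {\em Singular Perturbations and Asymptotics}, Academic Press, 1980, 379--404.

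\bibitem{wittich} H. Wittich, {\em Neuere Untersuchungen \"uber eindeutige analytische Funktionen}, Springer, 1955.

\bibitem{zimoglyad} V. V. Zimoglyad, On the order of growth of entire transcendental solutions of algebraic differential equations of second order (Russian), {\em Mat. Sb.} {\bf 85} (1971), 286--302.

\end{thebibliography}

\end{document}
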